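\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\title{Zero-Sum-Free Sets in Large Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of an abelian group $G$ is zero-sum-free if none of its nonempty subsets adds up to $0$. We consider the problem, going back to Erd\H{o}s and Heilbronn, of finding the largest size $z(G)$ of such a set when $G$ has order $n$.

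For prime $n$ the exact value is known [Nguyen, Szemer\'edi \& Vu '08, Deshouillers \& Prakash '11, Balandraud '12]. For general $n$, Erd\H{o}s conjectured that $\sqrt{2n}$ elements always contain a zero sum, and Selfridge conjectured the exact value of $z(\Z_n)$ for even $n$. The best previous bound was $z(G)\le\sqrt{2n}+O(n^{1/3}\log n)$ [Hamidoune \& Z\'emor '96].

We prove both conjectures for all sufficiently large $n$, and we determine $z(\Z_n)$ for odd $n$ as well. The value is $\lfloor\sqrt{2n-3}\rfloor$ if $n$ is even. If $n$ is odd, it is $\lfloor(\sqrt{8n+9}-1)/2\rfloor$, except that it is larger by one when $n$ is $25$ times a triangular number. No abelian group of order $n$ has a larger zero-sum-free set than $\Z_n$.

The proof adapts to finite groups the patch-and-round method that Chen, Hu, Mao and Zhang used for dense subset sums in $\Z^d$. It also gives $z(G)$ up to $o(\sqrt n)$ for every $G$, and shows that $z(\Z_m^2)=m-1+z(\Z_m)$ for all large $m$.
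\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

This paper is about subset sums in a finite abelian group $G$ of order $n$. For $A\subseteq G$, let $\cS^*(A)$ be the set of sums of the nonempty subsets of $A$. We call $A$ zero-sum-free if $0\notin\cS^*(A)$, and we write $z(G)$ for the largest size of a zero-sum-free subset of $G$. The number $z(G)+1$ is known as the Olson constant of $G$. In $\Z_n$, the set $\{1,\ldots,k\}$ is zero-sum-free as long as $k(k+1)/2<n$, so $z(\Z_n)$ is at least about $\sqrt{2n}$. We want to know exactly how far one can go beyond this example.

The problem was raised in 1964 by Erd\H{o}s and Heilbronn~\cite{EH64}. They proved $z(\Z_p)=O(\sqrt p)$ for primes $p$, and Olson~\cite{Ols68} improved the constant to $2$. Selfridge conjectured that $\{1,\ldots,k\}$ is optimal for primes. This was proved for large $p$ by Nguyen, Szemer\'edi and Vu~\cite{NSV08} and by Deshouillers and Prakash~\cite{DP11}, and for all $p$ by Balandraud~\cite{Bal12}.

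Composite orders allow better examples. Three of them are recorded by Guy~\cite[Problem C15]{Guy04}. The set $\{1,-2,3,\ldots,k\}$ is zero-sum-free even when $k(k+1)/2=n+1$. For even $n$, Selfridge found the set
\begin{equation}\label{eq:selfridge}
 \{1,\ldots,l\}\cup\{n/2,\,n/2+1,\ldots,n/2+l\},
\end{equation}
and conjectured that a set of this form, possibly with $l$ deleted, is always optimal. A third construction applies when $n=25l(l+1)/2$. Erd\H{o}s conjectured that any $\sqrt{2n}$ elements of a group of order $n$ contain a zero sum (see~\cite{EG80,GRT04}), and Subocz~\cite{Sub00} conjectured that $z(G)\le z(\Z_n)$.

The known upper bounds do not reach this precision. Szemer\'edi~\cite{Sze70} proved $z(G)=O(\sqrt n)$, and Olson~\cite{Ols75} obtained the constant $3$. In 1996, Hamidoune and Z\'emor~\cite{HZ96} showed that
\[
 z(G)\le\sqrt{2n}+O(n^{1/3}\log n).
\]
To our knowledge, this has remained the best bound for general $n$, even for cyclic groups. This leaves the following question.

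\begin{quote}
What is the exact value of $z(\Z_n)$ when $n$ is composite? Can the error term above be removed for every abelian group?
\end{quote}

We answer both parts for all sufficiently large $n$. The difficulty comes from subgroups. Balandraud's proof uses the polynomial method, which needs a field. The structural proofs for large primes show that a dilate of $A$ consists essentially of small residues. In a general group, the subset sums may instead be trapped in a few cosets, and example~\eqref{eq:selfridge} shows that subgroups occur in the extremal sets themselves.

Our starting point is the work of Chen, Hu, Mao and Zhang~\cite{CHMZ26} on dense subset sums in $\Z^d$. They consider a set that is spread, meaning that it is not concentrated on a sublattice. They set aside a small part whose subset sums contain a solid box, called a patch. The remaining elements approximate any target in their zonotope by rounding a fractional solution, and the patch absorbs the rounding error. Since almost all elements are kept for rounding, almost none of the zonotope is lost. This is what we need for a sharp constant. Their theorem itself does not apply here, as it concerns $\Z^d$ and needs a polylogarithmic margin in the density, while our sets have only $O(\sqrt n)$ elements. We therefore build the patch in a different way.

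\subsection{Our Results}

\paragraph{The Largest Zero-Sum-Free Sets} Define
\[
 \kappa(n):=\begin{cases}
 \lfloor\sqrt{2n-3}\rfloor & \text{if $n$ is even,}\\
 5l+2 & \text{if $n$ is odd and $n=25l(l+1)/2$ for an integer $l\ge1$,}\\
 \lfloor(\sqrt{8n+9}-1)/2\rfloor & \text{otherwise.}
 \end{cases}
\]
The last expression is the largest $k$ with $k(k+1)/2\le n+1$. Our main result says that the three classical constructions cannot be improved.

\begin{theorem}\label{thm:main}
There is a constant $n_0$ such that, for every $n\ge n_0$ and every abelian group $G$ of order $n$,
\[
 z(G)\le z(\Z_n)=\kappa(n).
\]
\end{theorem}

This proves the conjectures of Selfridge and Subocz for $n\ge n_0$. Since $\kappa(n)<\sqrt{2n}$, it also proves that of Erd\H{o}s.

\begin{corollary*}
In an abelian group of order $n\ge n_0$, every set of at least $\sqrt{2n}$ elements has a nonempty subset with sum $0$. For even $n\ge n_0$, the Olson constant of $\Z_n$ is exactly $\lceil\sqrt{2n}\rceil$.
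\end{corollary*}

We have not computed $n_0$, and our proof says nothing about smaller orders.

\paragraph{A John-Type Theorem for Finite Groups} The main tool is a description of the sets of size about $\sqrt n$ whose subset sums miss an element. Below, $\|x\|$ is the distance from $x$ to the nearest integer.

\begin{theorem}[Informal version of Theorem~\ref{thm:john}]
Let $A\subseteq G$ satisfy the following conditions.
\begin{itemize}
 \item (Size Condition) $|A|\le2\sqrt n$.
 \item (Spreadness Condition) $|A\setminus K|=\Omega(\sqrt n)$ for every proper subgroup $K$.
\end{itemize}
If $\cS^*(A)\ne G$, then there is a nonzero homomorphism $\xi:G\to\R/\Z$ such that, after deleting $o(\sqrt n)$ elements from $A$,
\[
 \sum_{a\in A}\|\xi(a)\|<1.
\]
\end{theorem}

In other words, the only obstruction is that the subset sums are too short to wrap once around a circle. For groups of prime order, results of this type are due to Deshouillers and Freiman~\cite{DF04} and to Nguyen, Szemer\'edi and Vu~\cite{NSV08}.

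\paragraph{Groups That Are Far from Cyclic} For positive integers $d$ and $q$, let
\[
 F(d,q):=\max\Bigl\{u\ge0:\ \sum_{i=1}^u\lceil i/d\rceil<q\Bigr\}.
\]

\begin{theorem}\label{thm:all}
Let $G$ be an abelian group of order $n$ and exponent $q$. Then, uniformly in $G$,
\[
 F(n/q,q)\le z(G)\le F(n/q,q)+o(\sqrt n).
\]
\end{theorem}

It follows that $z(G)\sim\sqrt{2n}$ exactly when $q/\sqrt n\to\infty$. For $G=\Z_m^2$, where $q=\sqrt n$, we again obtain the exact value.

\begin{theorem}\label{thm:square}
For all sufficiently large $m$, we have $z(\Z_m^2)=m-1+\kappa(m)$.
\end{theorem}

Gao, Ruzsa and Thangadurai~\cite{GRT04} proved $z(\Z_p^2)=p-1+z(\Z_p)$ for large primes $p$, and Bhowmik and Schlage-Puchta~\cite{BS10} extended this to $p>6000$. Theorem~\ref{thm:square} removes the primality assumption for large moduli.

\subsection{Other Related Work}

Long progressions in the subset sums of dense sets of integers were found by S\'ark\"ozy~\cite{Sar94}, Lev~\cite{Lev03}, Szemer\'edi and Vu~\cite{SV06}, and Conlon, Fox and Pham~\cite{CFP21}, among others. The Olson constant in higher rank is discussed by Ordaz, Philipp, Santos and Schmid~\cite{OPSS11}. Pohoata and Zakharov~\cite{PZ22} determined it asymptotically for $\Z_p^r$ with $r$ fixed.

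Several of our ingredients are classical. Adding the element that enlarges a set of subset sums the most is the method of Erd\H{o}s and Heilbronn~\cite{EH64} and Olson~\cite{Ols68}. That a sum of three dense sets contains a translate of a Bohr set is a variant of Bogolyubov's argument due to Freiman, Halberstam and Ruzsa~\cite{FHR92}. Passing from an approximate description to an exact one through sums of pairs follows the treatment of large primes in~\cite{NSV08,DP11}.

\section{Preliminaries}

\subsection{Notation}

Throughout, $G$ is an abelian group of order $n$. For $A\subseteq G$, we write $\sigma(A)$ for the sum of its elements, and $\cS(A):=\cS^*(A)\cup\{0\}$ for the set of all its subset sums. The phrase ``$n$ is sufficiently large'' means that $n$ exceeds a bound depending only on the constants fixed in the statement. The constants in $O(\cdot)$ are absolute.

\begin{definition}[Spreadness]
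A set $A\subseteq G$ is $\gamma$-spread if $|A\setminus K|\ge\gamma\sqrt n$ for every proper subgroup $K$ of $G$.
\end{definition}

A character is a homomorphism $\xi:G\to\R/\Z$. Let $e(x):=\exp(2\pi ix)$, so that $4\|x\|\le|1-e(x)|\le2\pi\|x\|$. For functions on $G$ we use the normalizations
\[
 \widehat f(\xi):=\frac1n\sum_{g}f(g)e(-\xi(g)),\qquad (f*f')(g):=\frac1n\sum_{x}f(x)f'(g-x).
\]

\subsection{Gradings and Weights}

\begin{definition}[Gradings]
A grading of $G$ is a surjective homomorphism $\chi:G\to\Z_q$ with $q\ge2$. Its kernel is denoted by $H$, and $d:=|H|=n/q$. The level $\lambda(g)$ of $g\in G$ is the integer in $(-q/2,q/2]$ that represents $\chi(g)$. The weight of $B\subseteq G$ is
\[
 w(B):=\sum_{b\in B}|\lambda(b)|.
\]
We write $B^+$ and $B^-$ for the sets of elements of $B$ of positive and of negative level.
\end{definition}

Each level contains exactly $d$ elements. Replacing $\chi$ by $-\chi$ changes the sign of every level other than $q/2$. A nonzero character $\xi$ of order $q$ gives a grading with $|\lambda(g)|=q\|\xi(g)\|$.

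\begin{fact}\label{fact:weight}
Fix a grading of $G$.
\begin{enumerate}
 \item If $B$ consists of $u$ elements of positive level, and $r:=u\bmod d$, then
 \[
  w(B)\ge\sum_{i=1}^u\lceil i/d\rceil=\frac{u(u+d)+r(d-r)}{2d}.
 \]
 \item If $A$ is zero-sum-free and has no element of level $q/2$, then $\widetilde A:=A^+\cup(-A^-)$ consists of $|A\setminus H|$ elements of positive level, and $w(\widetilde A)=w(A)$.
\end{enumerate}
\end{fact}
\begin{proof}
In (i), the weight is smallest when the lowest levels are filled first. For $u=dl+r$ the sum equals $dl(l+1)/2+r(l+1)$, which is the stated expression. In (ii), the union is disjoint because $A$ cannot contain two distinct elements $a$ and $-a$.
\end{proof}

\subsection{Known Bounds on Subset Sums}

\begin{theorem}[Hamidoune and Z\'emor~\cite{HZ96}]\label{thm:hz}
Every abelian group $G$ of order $n$ satisfies $z(G)\le\sqrt{2n}+O(n^{1/3}\log n)$.
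\end{theorem}

In particular, $z(K)\le\sqrt{2|K|}+o(\sqrt n)$ for all abelian groups $K$ of order at most $n$, and $z(G)\le2\sqrt n$ when $n$ is sufficiently large.

\begin{theorem}[DeVos, Goddyn, Mohar and \v{S}\'amal~\cite{DGMS07}]\label{thm:dgms}
Let $B\subseteq G$, and let $K:=\{g\in G: g+\cS(B)=\cS(B)\}$. Then $|\cS(B)|\ge|K|+\frac1{64}|B\setminus K|^2$.
\end{theorem}

We also need to know which zero-sum-free sets occupy about half of a group. The next lemma follows from results of Eggleton and Erd\H{o}s and is proved in Section~\ref{sec:kernel}.

\begin{lemma}\label{lem:kernel}
Let $Z$ be a zero-sum-free set of $h$ elements in an abelian group $H$ of order $d$. Let $D:=d-2h$.
\begin{enumerate}
 \item $D\ge0$. If $D\ge2$, then $D-1\ge d/15$.
 \item If $D=0$, then $1\le h\le3$. If $D=1$, then $h\le4$.
 \item If $D\le1$, then $\cS(Z)=H$ unless $(d,h)$ is $(3,1)$ or $(5,2)$.
\end{enumerate}
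\end{lemma}

\section{Patches in Dense Subset Sums}\label{sec:patch}

In this section we fix constants $0<\gamma\le2$ and $0<\eps\le\gamma/2$. We let $A\subseteq G$ be a $\gamma$-spread set with $|A|\le2\sqrt n$, where $n$ is sufficiently large. We shall find $\eps\sqrt n$ elements of $A$ whose subset sums cover many consecutive levels of some grading, while all other elements of $A$ have small level.

There are three steps. Subsection~\ref{sub:three} extracts three small sets with many subset sums. Subsection~\ref{sub:bohr} turns them into a patch described by several characters. Subsection~\ref{sub:one} replaces these characters by a single one.

\subsection{Small Subsets with Many Sums}\label{sub:three}

\begin{lemma}\label{lem:three}
Let $\delta:=(\eps\gamma)^2/2^{16}$. There are disjoint sets $B_1,B_2,B_3\subseteq A$ with $|B_i|\le\eps\sqrt n/4$ and $|\cS^*(B_i)|\ge\delta n$ for each $i$.
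\end{lemma}
\begin{proof}
Independently for each element of $A$, put it into $B_1$, $B_2$ or $B_3$ with probability $\eps/16$ each, and otherwise into none of them. By the Chernoff bound, $|B_i|\le\eps\sqrt n/4$ with probability $1-o(1)$. For a fixed proper subgroup $K$, the inequality
\begin{equation}\label{eq:spread}
 |B_i\setminus K|\ge\eps\gamma\sqrt n/32
\end{equation}
fails with probability at most $\exp(-\eps\gamma\sqrt n/128)$. Every subgroup is generated by at most $\log_2n$ elements, so there are at most $n^{\log_2n}$ subgroups. Hence some outcome satisfies the size bounds and~\eqref{eq:spread} for all $i$ and $K$.

Apply Theorem~\ref{thm:dgms} to $B_i$. If the stabilizer of $\cS(B_i)$ is $G$, then $\cS(B_i)=G$. Otherwise~\eqref{eq:spread} gives $|\cS(B_i)|\ge1+\delta n$. In both cases $|\cS^*(B_i)|\ge\delta n$.
\end{proof}

\subsection{A Patch Described by Several Characters}\label{sub:bohr}

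A sum of three dense sets contains a translate of a Bohr set. To make this Bohr set compatible with the rest of $A$, we first enlarge $B_3$ until its subset sums are almost invariant under every unused element.

\begin{lemma}\label{lem:bohr}
Let $C_1:=16/(\eps\delta^3)$. There are a partition $A=A^*\cup T$ with $|A^*|\le\eps\sqrt n$, an element $g_0\in G$, and a set $X$ of characters such that the following hold.
\begin{enumerate}
 \item $\|\xi(a)\|\le C_1/\sqrt n$ for all $\xi\in X$ and $a\in T$.
 \item $\cS^*(A^*)$ contains every $g$ such that $\|\xi(g-g_0)\|\le1/C_1$ for all $\xi\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $B_1,B_2,B_3$ from Lemma~\ref{lem:three}, and let $T$ be the rest of $A$. As long as some $a\in T$ satisfies
\[
 |(\cS(B_3)+a)\setminus\cS(B_3)|>4\sqrt n/\eps,
\]
move $a$ from $T$ to $B_3$. Each move enlarges $\cS(B_3)$ by more than $4\sqrt n/\eps$, so there are fewer than $\eps\sqrt n/4$ moves. At the end, let $A^*:=B_1\cup B_2\cup B_3$. Then $|A^*|\le\eps\sqrt n$.

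Let $f_1,f_2,f_3$ be the indicator functions of $\cS^*(B_1)$, $\cS^*(B_2)$ and $\cS(B_3)$, and let
\[
 X:=\{\xi:|\widehat{f_3}(\xi)|\ge\delta^3/4\}.
\]
For $a\in T$, the sets $\cS(B_3)$ and $\cS(B_3)+a$ differ in at most $8\sqrt n/\eps$ elements. Comparing their Fourier coefficients gives
\[
 4\|\xi(a)\|\,|\widehat{f_3}(\xi)|\le|1-e(\xi(a))|\,|\widehat{f_3}(\xi)|\le\frac{8}{\eps\sqrt n}.
\]
This proves (i).

For (ii), let $f:=f_1*f_2*f_3$. Its support lies in $\cS^*(A^*)$. Its mean is at least $\delta^3$, so $f(g_0)\ge\delta^3$ for some $g_0$. By Cauchy--Schwarz and Parseval, $\sum_\xi|\widehat{f_1}(\xi)\widehat{f_2}(\xi)|\le1$. If $g$ is as in (ii), then
\[
 |f(g)-f(g_0)|\le\max_\xi|\widehat{f_3}(\xi)|\,|1-e(\xi(g-g_0))|\le\max\Bigl\{\frac{\delta^3}2,\frac{2\pi}{C_1}\Bigr\}<\delta^3,
\]
where the two terms account for $\xi\notin X$ and $\xi\in X$. Hence $f(g)>0$.
\end{proof}

\subsection{A Patch Described by One Character}\label{sub:one}

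The next lemma says that a group of order $n$ has no room for two independent characters that are both small on $\Omega(\sqrt n)$ generators. Its proof is in Section~\ref{sec:line}.

\begin{lemma}\label{lem:line}
Fix $c,C_1>0$, and let $n$ be sufficiently large. Let $T$ generate $G$, with $|T|\ge c\sqrt n$. Let $X$ be a set of characters, not all zero, such that $\|\xi(a)\|\le C_1/\sqrt n$ for all $\xi\in X$ and $a\in T$. Then there is a nonzero character $\xi_0$ such that $\|\xi_0(a)\|\le C_1/\sqrt n$ for all $a\in T$, and
\[
 X\subseteq\{j\xi_0:j\in\Z,\ |j|\le3C_1/c\}.
\]
\end{lemma}

\begin{theorem}\label{thm:patch}
There is a constant $C=C(\gamma,\eps)$ such that the following holds. Either $\cS^*(A)=G$, or there are a grading, a partition $A=A^*\cup T$ with $|A^*|\le\eps\sqrt n$, and $g_0\in G$ such that $|\lambda(a)|\le Cq/\sqrt n$ for all $a\in T$ and
\[
 \cS^*(A^*)\supseteq\{g\in G:|\lambda(g-g_0)|\le q/C\}.
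\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:bohr}. If $X$ has no nonzero character, then $\cS^*(A^*)=G$. Otherwise, note that $T$ is $(\gamma/2)$-spread. So it generates $G$ and has at least $\gamma\sqrt n/2$ elements. Lemma~\ref{lem:line} with $c=\gamma/2$ gives a character $\xi_0$. We use its grading and set $C:=6C_1^2/\gamma\ge C_1$. If $\|\xi_0(g-g_0)\|\le1/C$, then $\|\xi(g-g_0)\|\le(6C_1/\gamma)/C=1/C_1$ for all $\xi\in X$. Lemma~\ref{lem:bohr}(ii) then gives $g\in\cS^*(A^*)$.
\end{proof}

\section{A John-Type Theorem for Finite Groups}

We now combine the patch with rounding, as in~\cite[Section 4]{CHMZ26}. In our setting the zonotope spanned by the levels of $T$ is simply the interval $[-w(T^-),w(T^+)]$.

\begin{theorem}\label{thm:john}
Fix $0<\gamma\le2$ and $0<\eps\le\gamma/2$. There is a constant $C$ such that the following holds for sufficiently large $n$. Let $A\subseteq G$ be $\gamma$-spread, with $|A|\le2\sqrt n$ and $\cS^*(A)\ne G$. Then there are a grading, a set $T\subseteq A$ with $|A\setminus T|\le\eps\sqrt n$, and $g_0\in G$ such that
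\begin{enumerate}
 \item $|\lambda(a)|\le Cq/\sqrt n$ for all $a\in T$;
 \item $\cS^*(A)$ contains every $g$ such that $\lambda(g-g_0)$ is congruent modulo $q$ to an integer in $[-w(T^-),w(T^+)]$;
 \item $w(T)<q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the objects given by Theorem~\ref{thm:patch}, so that (i) holds. Let $\lambda(g-g_0)\equiv t\pmod q$, with $t$ in the interval of (ii). Start from $T^-$, remove its elements one at a time, and then insert the elements of $T^+$ one at a time. The sum of the levels moves from $-w(T^-)$ to $w(T^+)$ in steps of size at most $Cq/\sqrt n\le q/C$. So some $T'\subseteq T$ has level sum within $q/C$ of $t$. Then $g-\sigma(T')$ lies in the patch, and hence in $\cS^*(A^*)$. This proves (ii).

If $w(T)\ge q$, the interval in (ii) contains every residue modulo $q$, which would give $\cS^*(A)=G$. This proves (iii).
\end{proof}

For zero-sum-free sets we can also discard the kernel.

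\begin{corollary}\label{cor:john}
Fix $0<\gamma\le2$ and $0<\eps\le\gamma/2$. There is a constant $C$ such that the following holds for sufficiently large $n$. If $A\subseteq G$ is zero-sum-free and $\gamma$-spread, then there are a grading and a set $T\subseteq A\setminus H$ such that
\[
 |T|\ge|A|-2\eps\sqrt n,\qquad w(T)<q,\qquad |\lambda(a)|\le Cq/\sqrt n<q/2\ \text{ for all }a\in T.
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:hz} gives $|A|\le2\sqrt n$, so Theorem~\ref{thm:john} applies. The set $T$ that it returns has at least $\gamma\sqrt n/2$ elements outside $H$. Thus $q>w(T)\ge\gamma\sqrt n/2$, and so $d<2\sqrt n/\gamma$. By Theorem~\ref{thm:hz} again, $|A\cap H|=O(\sqrt d)\le\eps\sqrt n$. Replace $T$ by $T\setminus H$.
\end{proof}

\section{The Largest Zero-Sum-Free Sets}

This section proves the upper bound in Theorem~\ref{thm:main}. We first show that a nearly extremal set almost fills the lowest positive levels of some grading. This gives a second and much more precise patch, which controls the elements that Corollary~\ref{cor:john} discards. What remains is a short list of possible kernels.

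\subsection{Nearly Extremal Sets Fill a Box}

\begin{lemma}\label{lem:box}
Fix $\eta>0$, and let $n$ be sufficiently large. Let $A\subseteq G$ be zero-sum-free with $|A|\ge\sqrt{2n}-1$. Then there is a grading such that, for
\[
 L:=\lfloor\sqrt{2n}/d\rfloor\quad\text{and}\quad Q:=\{g\in G:1\le\lambda(g)\le L\},
\]
we have $L\ge1/\eta$ and $|Q\setminus A|\le\eta dL$.
\end{lemma}
\begin{proof}
Let $W:=\sqrt{2n}$. By Theorem~\ref{thm:hz}, a proper subgroup contains at most $\sqrt n+o(\sqrt n)$ elements of $A$. So $A$ is $(1/3)$-spread. Apply Corollary~\ref{cor:john} with a small $\eps$, to be chosen in terms of $\eta$. We obtain $T$ with $|T|\ge(1-O(\eps))W\ge\sqrt n$.

We first show that almost all the weight of $T$ has the same sign. Otherwise $T$ would fit into a group that is too small.

\begin{claim}\label{clm:sign}
$\min\{w(T^+),w(T^-)\}=O(\eps)q$.
\end{claim}
\begin{proof}
Let $q':=1+\max\{w(T^+),w(T^-)\}\le q$. By Fact~\ref{fact:weight}, $w(T)\ge|T|^2/(2d)\ge q/2$, so $q'>q/4$. Consider the group
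\[
 \Gamma:=\{(t,g)\in\Z\times G:t\equiv\lambda(g)\!\!\pmod q\}.
\]
Choose $v\in\Gamma$ with first coordinate $q'$, and let $G':=\Gamma/\langle v\rangle$. Each class has exactly one representative with first coordinate in $[0,q')$, so $|G'|=dq'$.

Map $a\in T$ to the class of $(\lambda(a),a)$. Two levels in $T$ differ by at most $2Cq/\sqrt n<q'$, so this map is injective. For any subset of $T$, the sum of the pairs $(\lambda(a),a)$ has first coordinate in $(-q',q')$. It therefore lies in $\langle v\rangle$ only if it is $(0,0)$. Hence the image of $T$ is zero-sum-free in $G'$, and Theorem~\ref{thm:hz} gives $|T|\le\sqrt{2dq'}+o(\sqrt n)$. It follows that $q'\ge(1-O(\eps))q$. Since $w(T)<q$, the smaller of the two weights is at most $q-q'$.
\end{proof}

After replacing $\chi$ by $-\chi$ if necessary, $w(T^-)=O(\eps)q$. Fact~\ref{fact:weight}(i) applied to $-T^-$ gives $|T^-|=O(\sqrt\eps)W$. Hence $u:=|T^+|\ge(1-O(\sqrt\eps))W$. The same fact applied to $T^+$ gives $u(u+d)<W^2$, so
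\[
 d=O(\sqrt\eps)W.
\]
Let $M:=dL=|Q|$. Then $(1-O(\sqrt\eps))W\le M\le W$.

Let $x:=|Q\setminus T^+|$. On $Q$, the function $L-\lambda$ takes each of the values $0,\ldots,L-1$ exactly $d$ times. Also $\lambda>L$ on $T^+\setminus Q$. Therefore
\[
 w(T^+)\ge Lu-\sum_{g\in Q}(L-\lambda(g))+\sum_{g\in Q\setminus T^+}(L-\lambda(g))\ge Lu-\frac{M^2}{2d}+\frac{x(x-d)}{2d}.
\]
Multiplying by $2d$ and using $w(T^+)<q$, we get
\[
 x(x-d)<W^2-2Mu+M^2=O(\sqrt\eps)W^2.
\]
So $x=O(\eps^{1/4})M$ and $1/L=d/M=O(\sqrt\eps)$. The lemma follows when $\eps$ is small enough.
\end{proof}

\subsection{Bounding the Total Weight}

If the subset sums of one part of $A$ cover almost all levels, then the other part has very little room.

\begin{lemma}\label{lem:room}
Fix a grading. Let $A$ be zero-sum-free, let $P\subseteq A^+$ with $w(P)\ge9q/10$, and let $0<b\le q/20$. Suppose that $\cS^*(P)$ contains every element whose level is congruent modulo $q$ to an integer in $[b,w(P)-b]$. Then
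\[
 w(A^+)<q+b,\qquad w(A^-)<b,
\]
and no element of $A\setminus P$ has level $q/2$.
\end{lemma}
\begin{proof}
Since $0\notin\cS^*(P)$, we have $q>w(P)-b$. So the open interval $I:=(-b,\,q-w(P)+b)$ contains $0$. It is contained in $(-q/20,3q/20)$.

For any $R\subseteq A\setminus P$, we have $-\sigma(R)\notin\cS^*(P)$. Thus $\lambda(\sigma(R))$ is not congruent to an integer in $[b-w(P),-b]$, and so it is congruent to an integer in $I$. In particular, every element of $A\setminus P$ has its level in $I$. If a sum of two integers from $I$ is congruent to an integer in $I$, then it equals that integer, because their difference is smaller than $q$ in absolute value. By induction on $|R|$, we get $\sum_{a\in R}\lambda(a)\in I$ for all $R$. Now take $R=A^+\setminus P$ and $R=A^-$.
\end{proof}

\begin{lemma}\label{lem:total}
Let $A$ and the grading be as in Lemma~\ref{lem:box}, with $\eta=1/1000$. Then no element of $A$ has level $q/2$, and
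\[
 w(A^+)<q+L/200,\qquad w(A^-)<L/200.
\]
\end{lemma}
\begin{proof}
Let $P:=A\cap Q$, $M:=dL$ and $b:=L/200=5\eta L$. We check the hypotheses of Lemma~\ref{lem:room}. Since $L\le q\sqrt{2/n}$, we have $2L<q/2$ and $b\le q/20$. Since $d=M/L\le\eta\sqrt{2n}$, we have $M\ge(1-\eta)\sqrt{2n}$. Hence
\[
 w(P)\ge w(Q)-\eta ML\ge0.499\,ML\ge0.99\,q.
\]
Let $L_1:=\lfloor3L/5\rfloor$. Let $P_1$ consist of the elements of $P$ of level at most $L_1$. This set will be the patch. Note that $w(P_1)\le dL_1(L_1+1)/2\le0.19\,ML<w(P)/2$.

\begin{claim}\label{clm:pairs}
Every $g$ with $b\le\lambda(g)<b+L$ is the sum of two distinct elements of $P_1$.
\end{claim}
\begin{proof}
Let $t:=\lambda(g)$. There are $\min\{t-1,2L_1+1-t\}\ge b-1$ integers $i$ with $i$ and $t-i$ both in $[1,L_1]$. So there are at least $d(b-1)$ elements $x$ such that $x$ and $g-x$ both have level in $[1,L_1]$. At most $2\eta dL$ of them have $x\notin P$ or $g-x\notin P$. At most $d$ of them have $x=g-x$, since this forces $\lambda(x)=t/2$. At least $d(3\eta L-2)>0$ choices remain.
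\end{proof}

Let $\lambda(g)\equiv t\pmod q$ with $b\le t\le w(P)/2$. Add elements of $P\setminus P_1$ to an initially empty set $P'$, and stop just before its weight would exceed $t-b$. This happens because $w(P\setminus P_1)>w(P)/2$. At that point $b\le t-w(P')<b+L$, so Claim~\ref{clm:pairs} applies to $g-\sigma(P')$. Thus $g$ is the sum of a subset of $P$ of weight $t$.

If instead $w(P)/2\le t\le w(P)-b$, apply the above to $\sigma(P)-g$ and take the complement in $P$. In both cases the subset is nonempty, as its weight is $t>0$. Lemma~\ref{lem:room} completes the proof.
\end{proof}

\subsection{Determining the Kernel and the Low Levels}

\begin{lemma}\label{lem:exact}
Let $n$ be sufficiently large, and let $A\subseteq G$ be a zero-sum-free set of size $k$ with
\begin{equation}\label{eq:big}
 k(k+1)\ge2n+4.
\end{equation}
Then either $n$ is even and $k^2\le2n-3$, or $n=25l(l+1)/2$ and $k=5l+2$ for some integer $l$.
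\end{lemma}
\begin{proof}
By~\eqref{eq:big}, $k>\sqrt{2n}-1/2$. So Lemmas~\ref{lem:box} and~\ref{lem:total} apply. Let $M:=dL$. Then $k>M-1/2$ and $d\le M/1000$, and $M$ is large. Define
\[
 Z:=A\cap H,\qquad h:=|Z|,\qquad D:=d-2h,\qquad r:=(k-h)\bmod d.
\]
The set $\widetilde A$ of Fact~\ref{fact:weight} has $k-h$ elements, and $(k-h)(k-h+d)=k^2+Dk-h(d-h)$. Therefore
\begin{equation}\label{eq:count}
 k^2+Dk+r(d-r)\le2d\,w(A)+h(d-h).
\end{equation}
Lemma~\ref{lem:total} gives
\begin{equation}\label{eq:wA}
 2d\,w(A)<2n+M/50.
\end{equation}

\begin{claim}
$D\in\{0,1\}$.
\end{claim}
\begin{proof}
Lemma~\ref{lem:kernel}(i) gives $D\ge0$. Suppose that $D\ge2$, so that $d\ge2$. Combining~\eqref{eq:big}, \eqref{eq:count} and~\eqref{eq:wA},
\[
 (D-1)k<\frac M{50}+\frac{d^2}4\le\frac{dM}{100}+\frac{dM}{4000}.
\]
But Lemma~\ref{lem:kernel}(i) gives $(D-1)k\ge dk/15\ge dM/16$, a contradiction.
\end{proof}

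By Lemma~\ref{lem:kernel}(ii), we now have $h\le4$ and $h(d-h)\le20$.

\begin{claim}\label{clm:full}
If $1\le\lambda(g)\le L/3$, then $g\in A$ or $-g\in A$.
\end{claim}
\begin{proof}
Suppose not, and apply Fact~\ref{fact:weight}(i) to $\widetilde A\cup\{g\}$. By~\eqref{eq:wA},
\[
 (k-h+1)(k-h+1+d)<2n+M/50+2M/3.
\]
The left side is at least $(k^2-20)+2(k-4)$, which is at least $2n+k-24$ by~\eqref{eq:big}. This is impossible because $k>M-1/2$ and $M$ is large.
\end{proof}

\begin{claim}\label{clm:neg}
If $d\ge2$, then $A^-=\emptyset$. If $d=1$, then $w(A^-)\le2$.
\end{claim}
\begin{proof}
Suppose that $A^-\ne\emptyset$, and let $g:=-\sigma(A^-)$. Its level is $w(A^-)<L/200$. If $|A^-|\ge2$, then $-g$ has a lower level than every element of $A^-$, so $-g\notin A$. Then $g\in A$ by Claim~\ref{clm:full}, and $A^-\cup\{g\}$ has sum $0$. Hence $A^-=\{-g\}$. By Claim~\ref{clm:full}, $A$ contains every element other than $g$ whose level is in $[1,L/3]$.

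If $d\ge2$, then $Z\ne\emptyset$ because $D\le1$. Any $y\in Z$ is nonzero, so $\{-g,y,g-y\}$ is a subset of $A$ with sum $0$, a contradiction. If $d=1$ and $\lambda(g)\ge3$, then $-g$ and the elements of levels $1$ and $\lambda(g)-1$ form a subset of $A$ with sum $0$.
\end{proof}

\begin{claim}\label{clm:pos}
$w(A^+)\le q$. Moreover, $w(A^+)\le q-1$ unless $(d,h)$ is $(3,1)$ or $(5,2)$.
\end{claim}
\begin{proof}
Let $g:=\sigma(A^+)$. If $w(A^+)>q$, then $1\le\lambda(g)<L/200$ by Lemma~\ref{lem:total}. By Claim~\ref{clm:full}, either $g\in A^+$ or $-g\in A^-$. Accordingly, $A^+\setminus\{g\}$ or $A^+\cup\{-g\}$ is a nonempty subset of $A$ with sum $0$.

If $w(A^+)=q$, then $g\in H$ and $-g\notin\cS(Z)$. So $\cS(Z)\ne H$, and Lemma~\ref{lem:kernel}(iii) applies.
\end{proof}

It remains to insert Claims~\ref{clm:neg} and~\ref{clm:pos} into~\eqref{eq:count}. If $D=0$, then $d=2h$ with $1\le h\le3$, so $n$ is even. We have $w(A)\le q-1$, and thus
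\[
 k^2\le2n-4h+h^2\le2n-3.
\]
If $D=1$, there are five cases.
\[
\begin{array}{c|ccccc}
 (d,h)&(1,0)&(3,1)&(5,2)&(7,3)&(9,4)\\\hline
 \text{bound on }w(A)&q+1&q&q&q-1&q-1\\
 \text{bound on }k(k+1)+r(d-r)&2n+2&2n+2&2n+6&2n-2&2n+2
\end{array}
\]
Only $(d,h)=(5,2)$ is consistent with~\eqref{eq:big}, and only if $r(5-r)\le2$, that is, $r=0$. So $k=5l+2$ for some $l$, and
\[
 2n+4\le k(k+1)=25l(l+1)+6\le2n+6.
\]
Since $d=5$ divides $n$, this forces $2n=25l(l+1)$.
\end{proof}

\subsection{Putting the Bounds Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Appendix~\ref{apx:sharp} shows that $z(\Z_n)\ge\kappa(n)$. Let $A\subseteq G$ be zero-sum-free of size $k$. We show that $k\le\kappa(n)$, and we may assume $k\ge9$.

First suppose that $k(k+1)\le2n+2$. If $n$ is even, then $k^2\le2n+2-k\le2n-3$. If $n=25l(l+1)/2$, then $k<5l+2$ because $(5l+2)(5l+3)=2n+6$. For all other $n$, the inequality says exactly that $k\le\kappa(n)$.

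Otherwise~\eqref{eq:big} holds, since $k(k+1)$ is even. The first outcome of Lemma~\ref{lem:exact} gives $k\le\kappa(n)$. So does the second when $n$ is odd. When $n$ is even, the second outcome gives $k^2=2n+6-k\le2n-3$.
\end{proof}

\section{Extending to Groups Far from Cyclic}

\subsection{An Asymptotic Formula for All Groups}

We use the following monotonicity of $F$.

\begin{fact}\label{fact:mono}
If $q'$ divides $q$ and $d'q'\le dq$, then $F(d',q')\le F(d,q)$.
\end{fact}
\begin{proof}
Let $v:=q/q'$, so that $d'\le vd$. Then $\lceil i/d\rceil\le v\lceil i/(vd)\rceil\le v\lceil i/d'\rceil$ for every $i\ge1$. Sum over $i$.
\end{proof}

As in~\cite[Section 5.2]{CHMZ26}, a set that is not spread can be made spread by passing repeatedly to a subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $d:=n/q$. There is a surjection $G\to\Z_q$. Choose $F(d,q)$ elements whose images are the smallest possible positive residues. These residues add up to less than $q$, so the chosen set is zero-sum-free.

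For the upper bound, fix $0<\eps<1$, and let $A\subseteq G$ be zero-sum-free. Start with $A':=A$ and $G':=G$. While some proper subgroup $K$ of $G'$ has $|A'\setminus K|<\eps\sqrt{|G'|}$, replace $A'$ by $A'\cap K$ and $G'$ by $K$. The order at least halves in each round, so at most $\eps\sqrt n\sum_{i\ge0}2^{-i/2}\le4\eps\sqrt n$ elements are removed in total.

If $|G'|\le\eps^2n$ at the end, then $|A'|\le2\eps\sqrt n$ by Theorem~\ref{thm:hz}. Otherwise $G'$ is large and $A'$ is $\eps$-spread in $G'$. Apply Corollary~\ref{cor:john} to $A'$, with $\eps$ and $\eps/2$ as the two constants. It gives a grading $G'\to\Z_{q'}$, with a kernel of some order $d'$, and a set $T$ outside the kernel with $|T|\ge|A'|-\eps\sqrt n$ and $w(T)<q'$. By Fact~\ref{fact:weight}, $|T|\le F(d',q')$. Since $q'$ divides the exponent $q$ and $d'q'\le n$, Fact~\ref{fact:mono} gives $|T|\le F(d,q)$. In both cases $|A|\le F(d,q)+6\eps\sqrt n$.
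\end{proof}

\subsection{The Exact Value for $\Z_m^2$}

Here the box of Lemma~\ref{lem:box} shrinks to a single level. We follow the same steps with this change.

\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Theorem~\ref{thm:main}, it suffices to show that $z(\Z_m^2)=m-1+z(\Z_m)$. For the lower bound, take $m-1$ elements of $\{1\}\times\Z_m$ and a largest zero-sum-free subset of $\{0\}\times\Z_m$. For the upper bound, suppose that $A\subseteq\Z_m^2$ is zero-sum-free with $|A|\ge m+z(\Z_m)$.

A proper subgroup $K$ has order at most $m^2/2$, and its exponent divides $m$. By Theorem~\ref{thm:all} and Fact~\ref{fact:mono},
\[
 z(K)\le F(\lceil m/2\rceil,m)+o(m)\le3m/4+o(m).
\]
So $A$ is $(1/5)$-spread. Apply Corollary~\ref{cor:john} with $\eps:=10^{-4}$. We get $(1-2\eps)m\le|T|\le w(T)<q$. Since $q$ divides $m$, we have $q=m$. The kernel $H$ is then isomorphic to $\Z_m$, because a surjection $\Z_m^2\to\Z_m$ splits. Also, at least $(1-4\eps)m$ elements of $T$ have level $\pm1$.

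Let $Q$ be the set of the $m$ elements of level $1$. Let $P:=Q\cap A$ and $N:=Q\cap(-A)$. These sets are disjoint, and together they miss at most $4\eps m$ elements of $Q$. By symmetry, assume $|P|\ge|N|$.

\begin{claim}
$|P|\ge0.97m$.
\end{claim}
\begin{proof}
For $g$ of level $2$, let $r_P(g)$ be the number of $x\in P$ with $g-x\in P$, and define $r_N(g)$ likewise. The map $x\mapsto g-x$ is an involution of $Q$, with at most two fixed points since $H$ is cyclic. If it maps $y$ elements of $P$ into $N$, then $|P|\le r_P(g)+y+4\eps m$ and $|N|\ge r_N(g)+y$. Hence $r_P(g)\ge r_N(g)-4\eps m$.

By averaging, some $g$ has $r_N(g)\ge|N|^2/m$. If $|N|^2\ge5\eps m^2$, then both $r_P(g)$ and $r_N(g)$ exceed $2$. So $g$ is a sum of two distinct elements of $P$ and also of two distinct elements of $N$. This gives four elements of $A$ with sum $0$. Therefore $|N|<\sqrt{5\eps}\,m$, and the claim follows.
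\end{proof}

Every element of level $2$ is now the sum of at least $0.4m$ disjoint pairs from $P$. Keep each element of $P$ independently with probability $1/4$. The chance that none of the pairs for a given element is kept is at most $(15/16)^{0.4m}$. So there is a patch $P_1\subseteq P$ with $|P_1|\le|P|/2$ that contains a pair for every element of level $2$. Adding $t-2$ elements of $P\setminus P_1$, we can write every element of level $t\in[2,|P|/2]$ as a sum of $t$ elements of $P$. Taking complements extends this to all levels congruent to some $t\in[2,|P|-2]$. Lemma~\ref{lem:room} with $b=2$ gives
\[
 w(A^+)\le m+1,\qquad w(A^-)\le1.
\]

Let $Z:=A\cap H$. Since $|Z|\le z(\Z_m)$, we have $m\le|A\setminus H|\le w(A)\le m+2$. Thus $|Z|\ge z(\Z_m)-2\ge4$. Moreover, at most two elements of $A$ have level $2$ or more, and at most one has negative level. So $|Q\setminus P|\le3$. Consequently, for each $g\in Q$ there are $y,y'\in Z$ with $g-y\in P$ and $g+y'\in P$.

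If $-g\in A$ for some $g\in Q$, then $\{-g,y,g-y\}$ has sum $0$. So $A^-=\emptyset$. If $w(A^+)=m+1$, then $g:=\sigma(A^+)$ lies in $Q$, and $(A^+\cup\{y'\})\setminus\{g+y'\}$ has sum $0$. So $w(A^+)\le m$. It follows that $A^+=Q$ and $|Z|=z(\Z_m)$.

Finally, $Q$ is a coset of $H$ in a group of exponent $m$, so $\sigma(Q)=\sigma(H)=:\iota$. We have $\iota\in H$ and $\iota=-\iota$. As $A$ is zero-sum-free, $\iota\notin\cS(Z)$. But then $Z\cup\{\iota\}$ is a zero-sum-free subset of $H$ with $z(\Z_m)+1$ elements, a contradiction.
\end{proof}

\section{Characters That Are Small on a Large Set}\label{sec:line}

We prove Lemma~\ref{lem:line}. We choose two extreme elements of $T$ so that all others have bounded coordinates with respect to them. A similar choice is made in~\cite[Section 3.1]{CHMZ26}.

\begin{proof}[Proof of Lemma~\ref{lem:line}]
For $\xi\in X$, let $y_\xi\in\R^T$ be the vector whose $a$-th entry is the representative of $\xi(a)$ in $[-C_1/\sqrt n,C_1/\sqrt n]$. Since $T$ generates $G$, a character is determined by its values on $T$. In particular, $y_\xi\ne0$ if $\xi\ne0$.

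\begin{claim}
All the vectors $y_\xi$ lie on one line through the origin.
\end{claim}
\begin{proof}
Suppose that $y_\xi$ and $y_{\xi'}$ are linearly independent. Then the points $y(t):=(y_\xi(t),y_{\xi'}(t))$, for $t\in T$, span $\R^2$. Choose $a,b\in T$ to maximize $|\det(y(a),y(b))|$. By Cramer's rule, every $y(t)$ has coordinates in $[-1,1]$ with respect to the basis $y(a),y(b)$.

Let $u:=\lfloor\sqrt n/(7C_1)\rfloor$, and consider the elements
\[
 t+3ia+3jb\qquad(t\in T,\ 0\le i,j<u).
\]
If the triples $(t,i,j)$ and $(t',i',j')$ give the same element, then
\[
 y(t)-y(t')+3(i-i')y(a)+3(j-j')y(b)\in\Z^2.
\]
Both entries of this vector have absolute value at most $6uC_1/\sqrt n<1$, so it is zero. The coordinates of $y(t)-y(t')$ in our basis lie in $[-2,2]$. Hence $i=i'$ and $j=j'$, and then $t=t'$. So the elements are distinct, and $u^2|T|\le n$. This fails for large $n$, because the left side grows like $n^{3/2}$.
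\end{proof}

Let $Y$ be the set of vectors on this line that agree modulo $1$ with the restriction of some character to $T$. It is a nonzero subgroup of the line. It is discrete, since its entries are multiples of $1/n$. So $Y=\Z y_0$ for some $y_0$. Let $\xi_0$ be the corresponding character. For each $\xi\in X$ we have $y_\xi=jy_0$ for an integer $j$, and therefore $\xi=j\xi_0$.

Let $\mu:=\max_{a\in T}|y_0(a)|$. As some $y_\xi$ is nonzero, $0<\mu\le C_1/\sqrt n<1/2$. Thus $\xi_0\ne0$. If $q$ is the order of $\xi_0$, then $\mu\ge1/q$. At most $(2\mu q+1)n/q\le3\mu n$ elements $g$ satisfy $\|\xi_0(g)\|\le\mu$, and all elements of $T$ are among them. Hence $\mu\ge c/(3\sqrt n)$. Now $y_\xi=jy_0$ implies $|j|\le C_1/(\mu\sqrt n)\le3C_1/c$.
\end{proof}

\section{Zero-Sum-Free Sets That Fill Half of a Group}\label{sec:kernel}

We prove Lemma~\ref{lem:kernel}. Let $f(h)$ be the minimum of $|\cS(Z)|$ over all zero-sum-free sets $Z$ of size $h$ in abelian groups. The empty sum is counted. We use two known results.

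\begin{theorem}[Eggleton and Erd\H{o}s~\cite{EE72}; see also~\cite{BHS11}]
For $h=0,1,2,3,4,5$, the values of $f(h)$ are $1,2,4,6,9,14$.
\end{theorem}

\begin{theorem}[Scherk~\cite{Sch55}]
Let $U$ and $V$ be finite subsets of an abelian group, both containing $0$. If $u+v=0$ with $u\in U$ and $v\in V$ only for $u=v=0$, then $|U+V|\ge|U|+|V|-1$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Split a zero-sum-free set of size $h+5$ into parts of sizes $h$ and $5$. Scherk's theorem applies to their sets of subset sums, so $f(h+5)\ge f(h)+13$. Induction from the values for $h\le4$ gives
\[
 f(h)\ge2h\ \text{ and }\ f(h)\ge\frac{13h-9}5\ \text{ for all }h,\qquad f(h)\ge2h+3\ \text{ for }h\ge5.
\]
Since $d\ge f(h)$, we get $D\ge0$. Together with $f(0)=1$ and $f(4)=9$, we also get (ii). Next, $h\le(5d+9)/13$, so $D-1\ge(3d-31)/13$. This is at least $d/15$ when $d\ge15$. When $d<15$ and $D\ge2$, we have $D-1\ge1>d/15$. This proves (i).

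For (iii), if $(d,h)$ is one of $(1,0)$, $(2,1)$, $(4,2)$, $(6,3)$ and $(9,4)$, then $f(h)=d$ and so $\cS(Z)=H$. The only case left is $(7,3)$. Let $Z=\{a,b,c\}$. Two different subsets of $Z$ can have equal sums only if one is a singleton and the other is its complement. Two such coincidences, say $a=b+c$ and $b=a+c$, would give $2c=0$. This is impossible for a nonzero $c$ in a group of order $7$. So the eight subsets have at least seven different sums.
\end{proof}

\appendix
\section{Sharpness of the Main Theorem}\label{apx:sharp}

We verify the three constructions described in~\cite[Problem C15]{Guy04}.

\begin{lemma}
For sufficiently large $n$, we have $z(\Z_n)\ge\kappa(n)$.
\end{lemma}
\begin{proof}
Let $k$ be the largest integer with $k(k+1)/2\le n+1$, and consider $\{1,-2,3,4,\ldots,k\}$. As integers, its nonempty subset sums lie in $[-2,n-1]$. None is $0$, because $2$ is not a sum of distinct elements of $\{1,3,4,\ldots,k\}$. So this set is zero-sum-free in $\Z_n$.

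Let $n=2q$ and $k:=\lfloor\sqrt{2n-3}\rfloor$. Take $q$ together with the first $k-1$ terms of the sequence $q+1,\,1,\,q+2,\,2,\ldots$. The residues of these $k-1$ terms modulo $q$ are positive and add up to $\lfloor k^2/4\rfloor<q$. So a subset with sum $0$ contains none of them, and $\{q\}$ does not have sum $0$ either.

Let $n=25l(l+1)/2$ and $q:=n/5$. Consider the $5l+2$ elements
\[
 \{q,2q\}\cup\{j+iq:1\le j\le l,\ 0\le i\le4\}.
\]
The residues modulo $q$ of the second part are positive and add up to exactly $q$. So a subset with sum $0$ contains none or all of the second part. In the first case, a nonempty subset has sum $q$, $2q$ or $3q$. In the second case, the second part contributes $q+10lq\equiv q\pmod n$, so the sum is $q$, $2q$, $3q$ or $4q$. None of these is $0$ in $\Z_n$.
\end{proof}

\end{document}
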